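\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{Thm}[lma]{Theorem}
\newtheorem{Prop}[lma]{Proposition}
\newtheorem{Cor}[lma]{Corollary}
\newtheorem{Def}[lma]{Definition}
\newtheorem{Rmk}[lma]{Remark}
\newtheorem{Prob}[lma]{Problem}
\numberwithin{equation}{section}

\newcommand{\rc}{\mathrm{rc}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\ocap}{\mathrm{cap}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Ker}{\mathcal{K}}

\title[Radius of Comparison and Dynamical Dimension]{Radius of Comparison of Crossed Products without the Uniform Rokhlin Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

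\begin{abstract}
Let a countably infinite amenable group $G$ act freely on a compact metrizable space $X$, and let $\dim(X,G)$ be Meyerovitch's dynamical dimension. We show that positive elements over $C(X)\rtimes G$ whose ranks differ by more than $\frac12\dim(X,G)$ are Cuntz comparable, up to a function on $X$ with arbitrarily small support. For minimal actions with Cuntz comparison of open sets, it follows that the radius of comparison is at most $\frac12\dim(X,G)$. This removes the uniform Rokhlin property from a theorem of Niu. In particular, every free minimal subshift of $([0,1]^d)^G$ has radius of comparison at most $d/2$ when $G$ has polynomial growth or is locally finite.
\end{abstract}
\maketitle

\section{Introduction}\label{s:Int}

Finite nuclear dimension is the regularity hypothesis in the classification of simple nuclear $C^*$-algebras. Winter and Zacharias asked which crossed products have it \cite[Problem~9.4]{WZ}. Much is known when the underlying space is finite dimensional. Toms and Winter treated minimal homeomorphisms \cite{TW}, Hirshberg and Wu arbitrary homeomorphisms \cite{HW}, and Geffen several classes of partial actions, including minimal partial automorphisms \cite{Gef}. Glasner and Liu recently settled the case of free minimal actions of arbitrary amenable groups \cite{GL}.

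On infinite dimensional spaces, regularity can fail already for a minimal homeomorphism, as shown by Giol and Kerr \cite{GK}. The failure is measured by the radius of comparison \cite{Toms}. The question then becomes a quantitative one, and Phillips and Toms predicted that the answer is given by mean dimension.

\begin{Prob}\label{pr:PT}
Let $G$ be a countably infinite amenable group acting freely and minimally on a compact metrizable space $X$. Is $\rc(C(X)\rtimes G)=\frac12\mdim(X,G)$?
\end{Prob}

We are concerned with the upper bound, which is the half that produces regularity. For $G=\mathbb{Z}$, Elliott and Niu dealt with mean dimension zero \cite{EN1}, and Phillips gave a linear bound \cite{Phi}. The equality for $\mathbb{Z}$ is proved in \cite{OAI}; see also \cite{EN2}.

The general upper bound is due to Niu \cite{Niu1}. He proves $\rc\leq\frac12\mdim$ under two assumptions: Cuntz comparison of open sets (COS) and the uniform Rokhlin property (URP). The latter asks for open towers with F{\o}lner shapes which cover most of $X$ for all invariant measures simultaneously. It holds for free minimal actions of $\mathbb{Z}^d$ \cite{Niu2} and of groups with finite conjugacy classes \cite{Nar2}. For the other amenable groups, Naryshkin poses its validity as a problem in \cite{Nar2}. By contrast, he obtains comparison for all groups of polynomial growth \cite{Nar1}.

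The goal of this paper is to dispense with the URP. We use the \emph{dynamical dimension} $\dim(X,G)$ of Meyerovitch \cite{Mey}. It equals the mean dimension when the URP holds, and it is at most $d$ for subshifts of $([0,1]^d)^G$. Our first theorem assumes only that the action is free.

\begin{Thm}\label{t:A}
Let $G$ be a countably infinite amenable group acting freely on a compact metrizable space $X$. Let $a,b\in M_n(C(X)\rtimes G)$ be positive elements such that
\[d_\mu(a)+\tfrac12\dim(X,G)<d_\mu(b)\]
for every invariant probability measure $\mu$. Then for every $\varepsilon>0$ there is $p\in C(X)_+$ with $\sup_\mu\mu(\supp\, p)<\varepsilon$ and
\[(a-\varepsilon)_+\precsim b\oplus p^{\oplus n}.\]
\end{Thm}

For minimal actions, COS absorbs the remainder.

\begin{Thm}\label{t:B}
Let $G$ be a countably infinite amenable group acting freely and minimally on a compact metrizable space $X$. If the action has COS, then
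\[\rc(C(X)\rtimes G)\leq\tfrac12\dim(X,G).\]
\end{Thm}

Theorem~\ref{t:B} contains Niu's bound, and the constant $\frac12$ is optimal by \cite{OAI}. No hypothesis on comparison is needed when $G$ has polynomial growth or is locally finite.

The proof uses Rokhlin towers for one invariant measure at a time, where the Ornstein--Weiss theorem provides them. The towers for different measures are never glued together. Instead, each of them is used to show that a certain open condition on an element $v$ in the right ideal of $b$ is dense, and a generic $v$ then satisfies all the conditions at once. Combining general position with Baire category is familiar from mean dimension theory \cite{Lin}. What is new here is to apply it to operators of finite propagation, on F{\o}lner sets which are allowed to overlap.

The paper is arranged as follows.

Section~\ref{s:Pre} fixes notation and recalls the results that we use.

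In Section~\ref{s:Diag} we construct diagonal models for a positive element, relative to a single invariant measure.

Section~\ref{s:Gen} contains the general position argument. This is the only place where the dynamical dimension is used.

We prove Theorem~\ref{t:A} in Section~\ref{s:Rem} and Theorem~\ref{t:B} in Section~\ref{s:Min}.

Section~\ref{s:App} gives the applications to particular groups and to subshifts.

Our results do not settle Problem~\ref{pr:PT}. They reduce its upper bound to two questions about subsets of $X$, which we do not answer here. One is whether every free minimal action has comparison of small sets (Definition~\ref{d:Small}). The other is whether $\dim(X,G)=\mdim(X,G)$ for all such actions.

\section{Preliminaries}\label{s:Pre}

Throughout, $G$ is a countably infinite amenable group with identity $e$, acting freely on a nonempty compact metrizable space $X$. We denote by $\M$ the compact set of invariant Borel probability measures. We fix $n\in\mathbb{N}$, and write $[n]=\{1,\ldots,n\}$ and
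\[B=M_n(C(X)\rtimes G).\]

The algebra $B$ acts on $\Hil=\ell^2(X\times[n])=\ell^2(X,\mathbb{C}^n)$ by
\[(f\zeta)(x)=f(x)\zeta(x),\qquad (u_g\zeta)(x)=\zeta(g^{-1}x),\]
for $f\in C(X,M_n)$ and $g\in G$. As the action is free, this is a direct sum of regular representations, one for each orbit. As $G$ is amenable, it is faithful.

For $R\subseteq X\times[n]$, we write $1_R$ for the projection onto $\ell^2(R)$. For $E\subseteq X$, we abbreviate $1_{E\times[n]}$ to $1_E$. These projections need not belong to $B$. Continuous functions on $X\times[n]$ are regarded as diagonal elements of $B$.

\begin{Def}
Let $K\subseteq G$ be a finite symmetric set containing $e$. An element $t\in B$ has \emph{propagation in $K$} if $t=\sum_{g\in K}u_gf_g$, with $f_g\in C(X,M_n)$.
\end{Def}

Elements of finite propagation are dense in $B$. For $t$ as above, we have
\begin{equation}\label{e:Prop}
(t\zeta)(y)=\sum_{g\in K}f_g(g^{-1}y)\zeta(g^{-1}y),\qquad 1_Et=1_E\,t\,1_{KE}.
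\end{equation}

Each $\mu\in\M$ defines a trace $\tau_\mu$ on $B$ by $\tau_\mu(t)=\int\Tr(f_e)\,d\mu$, so that $\tau_\mu(1)=n$. For $a\in B_+$ we put $d_\mu(a)=\lim_m\tau_\mu(a^{1/m})$. For a Borel set $R\subseteq X\times[n]$, we write $\mu(R)$ for its measure with respect to the product of $\mu$ and counting measure. For $\beta>0$ we put $f_\beta(s)=\min\{1,s/\beta\}$.

We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence, and use their standard properties \cite[Section~2]{KR}. In particular, $a\precsim b$ if and only if $(a-\varepsilon)_+\precsim b$ for all $\varepsilon>0$. In that case, each $(a-\varepsilon)_+$ is of the form $y^*y$ with $yy^*\in\overline{bBb}$.

\begin{Def}[\cite{Toms}]
The \emph{radius of comparison} $\rc(A)$ of a unital exact stably finite $C^*$-algebra $A$ is the infimum of all $r>0$ with the following property. If $a,b$ are positive matrices over $A$ and $d_\tau(a)+r<d_\tau(b)$ for all tracial states $\tau$, then $a\precsim b$.
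\end{Def}

\begin{Def}[\cite{Mey}]
For a finite open cover $\mathcal{V}$ of $X$, put $\ord(\mathcal{V},x)=|\{V\in\mathcal{V}:x\in V\}|-1$. The \emph{dynamical dimension} of the action is
\[\dim(X,G)=\sup_{\mathcal{U}}\ \inf_{\mathcal{V}}\ \sup_{\mu\in\M}\int\ord(\mathcal{V},x)\,d\mu(x),\]
where $\mathcal{U}$ ranges over the finite open covers of $X$, and $\mathcal{V}$ over the finite open covers refining $\mathcal{U}$.
\end{Def}

The dynamical dimension vanishes exactly when the action has the small boundary property \cite[Theorem~5.1]{Mey}. It equals the mean dimension under the URP \cite[Theorem~9.2]{Mey}. We write $D=\dim(X,G)$. Our theorems are empty if $D=\infty$, so in their proofs we assume $D<\infty$.

The \emph{capacity} of a closed set $E\subseteq X$ is $\ocap(E)=\sup_{\mu\in\M}\mu(E)$. The next lemma is well known.

\begin{lma}\label{l:Cap}
Let $E\subseteq X$ be closed, with $\ocap(E)<\rho$.
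\begin{enumerate}
\item If $(F_k)$ is a left F{\o}lner sequence, then $|E\cap F_ky|<\rho|F_k|$ for all large $k$ and all $y\in X$.
\item There is a continuous $p\colon X\to[0,1]$ with $p|_E=1$ and $\ocap(\supp\,p)<\rho$.
\end{enumerate}
\end{lma}

\begin{proof}
If (1) fails at points $y_k$ along a subsequence, then the uniform measures on $F_ky_k$ accumulate at some $\mu\in\M$ with $\mu(E)\geq\rho$.

For (2), let $E_k$ be closed neighbourhoods decreasing to $E$. The sets $\{\mu\in\M:\mu(E_k)\geq\rho\}$ are compact, decreasing, and have empty intersection. So one of them is empty, and we apply Urysohn's lemma. Here the supremum defining capacity is attained, by upper semicontinuity.
\end{proof}

Finally, we recall the Rokhlin theorem for amenable groups.

\begin{Thm}[\cite{OW}; see also \cite{CJKMST}]\label{t:OW}
Let $\mu\in\M$, let $L\subseteq G$ be finite and let $\delta>0$. There are finitely many Borel sets $A_i\subseteq X$ and nonempty finite sets $S_i\subseteq G$ such that:
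\begin{enumerate}
\item the sets $sA_i$, for all $i$ and all $s\in S_i$, are pairwise disjoint;
\item $\mu(\bigcup_iS_iA_i)>1-\delta$;
\item $|\{s\in S_i:Ls\subseteq S_i\}|\geq(1-\delta)|S_i|$ for all $i$.
\end{enumerate}
\end{Thm}

\section{Diagonal models}\label{s:Diag}

The following lemma replaces the part of a positive contraction on which it equals $1$ by an open subset of $X\times[n]$. The size of this subset is controlled for only one measure.

\begin{lma}\label{l:Model}
Let $\mu\in\M$, let $c\in B$ be a positive contraction, and let $\lambda<\inf_m\tau_\mu(c^m)$. Then there are an open set $R\subseteq X\times[n]$, a unitary $u\in B$ and an invertible element $z\in B$, such that
\[\mu(R)>\lambda\qquad\text{and}\qquad 1_R\,uc=1_R\,z.\]
\end{lma}

\begin{proof}
Choose $\delta\in(0,\frac18)$ with $\lambda+5n\delta<\inf_m\tau_\mu(c^m)$, and $m\in\mathbb{N}$ with $2^{-m}<\delta$. By approximating $c^{1/2}$, we find a positive contraction $c_0$ with propagation in some $K$ and with $\|c-c_0\|<\delta/m$. Then $\tau_\mu(c_0^m)\geq\tau_\mu(c^m)-n\delta$. Let $f\in C(X,M_n)$ be the coefficient of $u_e$ in $c_0^m$.

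Apply Theorem~\ref{t:OW} with $L=K^{m+1}$, and put
\[S_i'=\{s:Ks\subseteq S_i\},\qquad S_i''=\{s:K^{m+1}s\subseteq S_i\}.\]
Then
\begin{equation}\label{e:Large}
\mu\Big(\bigcup_iS_i''A_i\Big)>1-2\delta.
\end{equation}
For $x\in X$, let $c_i(x)$ be the compression of $c_0$ to $\ell^2(S_i'x\times[n])$. We view it as a matrix indexed by $S_i'\times[n]$, and as such it depends continuously on $x$.

Partition the bases into small pieces and shrink these slightly, keeping \eqref{e:Large}. In this way we may assume that each $A_i$ is compact, contains a point $x_i$, and has an open neighbourhood $W_i$ such that
\[\|c_i(x)-c_i(x_i)\|<\delta/m\quad\text{for all }x\in W_i.\]
We may also assume that the sets $sW_i$, for all $i$ and $s\in S_i$, are pairwise disjoint.

Let $P_i$ be the spectral projection of $c_i(x_i)$ for the interval $[\frac12,1]$. For $s\in S_i''$ we have $K^ms\subseteq S_i'$, so the $s$-th diagonal block of $c_i(x)^m$ is $f(sx)$. Hence, for $x\in A_i$,
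\begin{align*}
\rank(P_i)&\geq\Tr(c_i(x_i)^m)-n\delta|S_i|\\
&\geq\Tr(c_i(x)^m)-2n\delta|S_i|\geq\sum_{s\in S_i''}\Tr(f(sx))-2n\delta|S_i|.
\end{align*}
Integrating over $A_i$, summing over $i$ and using \eqref{e:Large}, we get
\begin{equation}\label{e:Rank}
\sum_i\rank(P_i)\mu(A_i)\geq\tau_\mu(c_0^m)-4n\delta>\lambda.
\end{equation}

Choose self-adjoint matrices $H_i$ such that $\exp(\sqrt{-1}H_i)$ conjugates $P_i$ to the coordinate projection of a subset $J_i\subseteq S_i'\times[n]$. Choose real functions $\varphi_i\in C_0(W_i)$ equal to $1$ on open neighbourhoods $V_i$ of $A_i$. The towers give pairwise orthogonal copies of $C_0(W_i)\otimes M_{S_i'\times[n]}$ in $B$, so we may define
\[u=\exp\Big(\sqrt{-1}\sum_i\varphi_i\otimes H_i\Big),\qquad R'=\bigcup_i\{(sx,l):x\in V_i,\ (s,l)\in J_i\}.\]
The set $R'$ is open, and $\mu(R')>\lambda$ by \eqref{e:Rank}.

The projection $u^*1_{R'}u$ is the orthogonal sum of copies of the $P_i$, one on each set $S_i'x$ with $x\in V_i$. Since $KS_i'x\subseteq S_ix$, the operator $c_0$ has no matrix entries between two different such sets. Therefore
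\[\|1_{R'}u(1-c)\|^2\leq\|1_{R'}u(1-c)u^*1_{R'}\|\leq\tfrac12+2\delta<1.\]

By inner regularity, there is a continuous function $h\colon X\times[n]\to[0,1]$ which vanishes off $R'$ and equals $1$ on an open set $R$ with $\mu(R)>\lambda$. Put $z=u-hu(1-c)$. Then $\|z-u\|<1$, so $z$ is invertible, and
\[1_Rz=1_Ru-1_Ru(1-c)=1_Ruc.\qedhere\]
\end{proof}

\section{Generic operators of finite propagation}\label{s:Gen}

Fix open sets $R,Z\subseteq X\times[n]$. We regard $1_Rt\zeta=0$ as a system of linear equations, with the equations indexed by $R$ and the unknowns indexed by the complement of $Z$. Suppose that the equations outnumber the unknowns by more than $D/2$ on average. We show that a generic $t$ then determines the unknowns on a thick neighbourhood of a set whose measure is bounded below. The lower bound does not depend on the thickness.

\begin{Prop}\label{p:Gen}
Let $t\in B$, let $K\subseteq G$ be finite, and let $\eta,\gamma>0$. Then there are $t'\in B$ with $\|t-t'\|<\eta$, an open set $Y\subseteq X$ and a constant $C>0$, such that:
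\begin{enumerate}
\item $n\mu(Y)\geq\mu(R)+\mu(Z)-n-\frac12D-\gamma$ for all $\mu\in\M$;
\item $\|1_{KY}\zeta\|\leq C\|1_Rt'\zeta\|$ for all $\zeta\in\Hil$ with $1_Z\zeta=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
After perturbing $t$ and enlarging $K$, we may assume that $K$ is symmetric and contains $e$, and that $t=\sum_{g\in K}u_gf_g$. For $T\subseteq G$, write $T^\circ=\{w\in G:Kw\subseteq T\}$. Put $\delta=\gamma/(n+1)$, and choose a nonempty finite set $W\subseteq G$ with $|W^\circ|\geq(1-\delta)|W|$.

\smallskip
\emph{Step 1: a family of perturbations.}
By freeness and the definition of $D$, there is a finite open cover $\mathcal{V}$ of $X$ with the following properties:
\begin{itemize}
\item each $f_g$ varies by less than $\eta/(2|K|)$ on each $V\in\mathcal{V}$;
\item $V\cap gV=\emptyset$ for all $V\in\mathcal{V}$ and $g\in WW^{-1}\setminus\{e\}$;
\item $\int\ord(\mathcal{V},x)\,d\mu(x)\leq D+\delta$ for all $\mu\in\M$.
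\end{itemize}
Let $(\varphi_V)_{V\in\mathcal{V}}$ be a partition of unity whose closed supports satisfy $\supp\,\varphi_V\subseteq V$. Put $\sigma(x)=\{V:x\in\supp\,\varphi_V\}$. For each $x$, the sets $\sigma(wx)$, $w\in W$, are nonempty and pairwise disjoint.

Let $\Theta=(M_n)^{\mathcal{V}\times K}$. For $\theta\in\Theta$, define
\[t_\theta=\sum_{g\in K}u_g\sum_{V\in\mathcal{V}}\varphi_V\,\theta_{V,g}.\]
The set of $\theta$ with $\|t-t_\theta\|<\eta$ is open. It is nonempty, since we may take $\theta_{V,g}$ to be a value of $f_g$ on $V$.

\smallskip
\emph{Step 2: general position.}
A \emph{pattern} consists of the following data:
\begin{itemize}
\item a subset $T\subseteq W$;
\item pairwise disjoint nonempty sets $\sigma_w\subseteq\mathcal{V}$, for $w\in T$;
\item sets $I_w\subseteq[n]$, for $w\in T$;
\item a set $J\subseteq KT\times[n]$.
\end{itemize}
There are finitely many patterns. A \emph{solution} of a pattern for $\theta$ is a family of functions $\alpha_w\colon\sigma_w\to\mathbb{R}$, each with sum $1$, and of vectors $\zeta_w\in\mathbb{C}^{I_w}\subseteq\mathbb{C}^n$, for $w\in T$, such that
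\begin{equation}\label{e:System}
\sum_{\substack{w\in T,\ g\in K\\ gw=w'}}\ \sum_{V\in\sigma_w}\alpha_w(V)\,(\theta_{V,g}\zeta_w)_l=0\quad\text{for all }(w',l)\in J.
\end{equation}
We call the pattern \emph{overdetermined} if $T\neq\emptyset$ and
\[|J|\geq\sum_{w\in T}\Big(|I_w|+\frac{|\sigma_w|-1}{2}\Big).\]

We claim that for almost every $\theta$, no overdetermined pattern has a solution in which all the $\zeta_w$ are nonzero.

Fix an overdetermined pattern, in which we may assume that all $I_w$ are nonempty. Let $P$ be the manifold of all $(\alpha,\zeta)$ with $\zeta_w\neq0$ for every $w\in T$ and with $\sum_w\|\zeta_w\|^2=1$. Then
\[\dim_{\mathbb{R}}P=\sum_{w\in T}(2|I_w|+|\sigma_w|-1)-1<2|J|.\]
For fixed $(\alpha,\zeta)\in P$, the left hand sides of \eqref{e:System} define a linear map $\Theta\to\mathbb{C}^J$. This map is onto. Indeed, given $w'\in KT$, write $w'=gw$ with $g\in K$ and $w\in T$, and pick $V\in\sigma_w$ with $\alpha_w(V)\neq0$. As the matrix $\theta_{V,g}$ varies, $\alpha_w(V)\theta_{V,g}\zeta_w$ takes every value in $\mathbb{C}^n$. Because the sets $\sigma_w$ are disjoint, this matrix occurs only in the equations at $w'$.

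Hence the triples $(\alpha,\zeta,\theta)$ satisfying \eqref{e:System} form a smooth vector bundle over $P$, whose total space has dimension
\[\dim_{\mathbb{R}}P+\dim_{\mathbb{R}}\Theta-2|J|<\dim_{\mathbb{R}}\Theta.\]
Its image in $\Theta$ has measure zero, which proves the claim.

Fix $\theta$ as in the claim with $\|t-t_\theta\|<\eta$, and put $t'=t_\theta$.

\smallskip
\emph{Step 3: a subsystem with no nonzero solution.}
For $y\in X$, put
\[I(y)=\{l:(y,l)\notin Z\},\qquad r(y)=|\{l:(y,l)\in R\}|,\]
\[q(y)=|I(y)|+\frac{|\sigma(y)|-1}{2}.\]
Fix $x\in X$. Define the \emph{surplus} of a set $T\subseteq W$ by
\[\Sigma_x(T)=\sum_{w\in T^\circ}r(wx)-\sum_{w\in T}q(wx).\]
As in the defect form of Hall's marriage theorem, we choose a set $T=T_x$ of maximal surplus. Then
\begin{equation}\label{e:Core}
n|T^\circ|\geq\Sigma_x(T)\geq\Sigma_x(W).
\end{equation}
For $T'\subseteq T$ we have $(T\setminus T')^\circ=T^\circ\setminus KT'$. So the inequality $\Sigma_x(T\setminus T')\leq\Sigma_x(T)$ says that
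\begin{equation}\label{e:Hall}
\sum_{w\in T^\circ\cap KT'}r(wx)\geq\sum_{w\in T'}q(wx).
\end{equation}

Consider the pattern on $T$ given by
\[\sigma_w=\sigma(wx),\qquad I_w=I(wx),\qquad J=\{(w',l):w'\in T^\circ,\ (w'x,l)\in R\}.\]
It has no solution with $\zeta\neq0$. For otherwise, let $T'=\{w:\zeta_w\neq0\}$, and restrict the pattern to $T'$ and $J\cap(KT'\times[n])$. The restricted pattern is overdetermined by \eqref{e:Hall}, and it has a solution with all $\zeta_w$ nonzero. This contradicts the choice of $\theta$.

By compactness, there is $C_0$ such that $\|(\zeta_w)_{w\in T}\|$ is at most $C_0$ times the Euclidean norm of the left hand sides of \eqref{e:System}, for all $\zeta_w\in\mathbb{C}^{I_w}$ and all probability vectors $\alpha_w$. Since there are finitely many patterns, we can take $C_0$ independent of $x$.

The supports of the $\varphi_V$ are closed, while $Z$ and $R$ are open. So for all $x'$ in a neighbourhood of $x$, we have
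\[\sigma(wx')\subseteq\sigma_w\ \text{ and }\ I(wx')\subseteq I_w\ \text{ for }w\in T,\qquad (w'x',l)\in R\ \text{ for }(w',l)\in J.\]
Let $\zeta\in\Hil$ with $1_Z\zeta=0$. Take $\zeta_w=\zeta(wx')$ and $\alpha_w(V)=\varphi_V(wx')$. For $w'\in T^\circ$ we have $K^{-1}w'\subseteq T$, so by \eqref{e:Prop} the left hand side of \eqref{e:System} is $(t'\zeta)(w'x',l)$. Thus
\begin{equation}\label{e:Local}
\|1_{Tx'}\zeta\|\leq C_0\|1_{Wx'}1_Rt'\zeta\|.
\end{equation}

\smallskip
\emph{Step 4: the set $Y$.}
Let $Y$ be the interior of the set of points $y\in X$ such that
\[\|1_{Ky}\zeta\|\leq C_0\|1_{WW^{-1}y}1_Rt'\zeta\|\quad\text{whenever }1_Z\zeta=0.\]
Squaring and summing over $y\in Y$ gives (2), with $C=C_0|WW^{-1}|^{1/2}$.

If $w\in T_x^\circ$ and $y=wx'$, then $Ky\subseteq T_xx'$ and $Wx'\subseteq WW^{-1}y$. So \eqref{e:Local} shows that $T_x^\circ x\subseteq Y$. By \eqref{e:Core},
\[n|Y\cap Wx|\geq\Sigma_x(W)\quad\text{for all }x\in X.\]
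Both sides are Borel functions of $x$. We integrate against $\mu\in\M$ and divide by $|W|$. Since $|\sigma(y)|-1\leq\ord(\mathcal{V},y)$, we obtain
\[n\mu(Y)\geq(1-\delta)\mu(R)-(n-\mu(Z))-\tfrac12(D+\delta).\]
As $\mu(R)\leq n$, this gives (1).
\end{proof}

\section{Comparison up to a small remainder}\label{s:Rem}

In this section we prove Theorem~\ref{t:A}. Fix $\varepsilon>0$ and $a,b\in B_+$ with $d_\mu(a)+\frac12D<d_\mu(b)$ for all $\mu\in\M$. Put
\[c_a=1-f_\varepsilon(a),\qquad\Ker=\ker(c_a)\subseteq\Hil.\]
The space $\Ker$ contains the range of $(a-\varepsilon)_+^{1/2}$.

\begin{Def}
Let $v\in B$, $O\subseteq X$ and $\eta>0$. We say that $v$ \emph{$\eta$-controls} $O$ if there are $C>0$ and $\eta'\in[0,\eta)$ such that
\[\|1_O\xi\|\leq C\|v\xi\|+\eta'\|\xi\|\quad\text{for all }\xi\in\Ker.\]
\end{Def}

For fixed $O$ and $\eta$, this is an open condition on $v$. If $v$ $\eta_i$-controls $O_i$ for $i=1,2$, then it $(\eta_1+\eta_2)$-controls $O_1\cup O_2$.

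\begin{Prop}\label{p:Baire}
There are $v\in\overline{bB}$ and $\kappa\in(0,1)$ with the following property. For every finite $K\subseteq G$ and every $\eta>0$, there is an open set $Y\subseteq X$ such that $\mu(Y)\geq\kappa$ for all $\mu\in\M$, and $v$ $\eta$-controls $KY$.
\end{Prop}

\begin{proof}
Fix $\nu\in\M$. We have $\inf_m\tau_\nu(c_a^m)=n-d_\nu(a)$. Moreover, $\inf_m\tau_\nu(f_\beta(b)^m)$ tends to $d_\nu(b)$ as $\beta\to0$. Apply Lemma~\ref{l:Model} to $c_a$, and to $c_b=f_\beta(b)$ for a sufficiently small $\beta$. We obtain open sets $Z,R\subseteq X\times[n]$, unitaries $u_a,u_b\in B$ and invertible elements $z_a,z_b\in B$, such that
\begin{equation}\label{e:Models}
1_Zu_ac_a=1_Zz_a,\qquad 1_Ru_bc_b=1_Rz_b,
\end{equation}
and $\nu(R)+\nu(Z)>n+\frac12D$. Choose $\gamma_\nu\in(0,1)$ so that $\nu$ belongs to
\[N_\nu=\{\mu\in\M:\mu(R)+\mu(Z)>n+\tfrac12D+2\gamma_\nu\}.\]
This set is open in $\M$, because $R$ and $Z$ are open.

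For finite $K\subseteq G$ and $\eta>0$, let $\mathcal{O}(\nu,K,\eta)$ be the set of all $v\in\overline{bB}$ which $\eta$-control $KY$ for some open $Y$ with $\mu(Y)\geq\gamma_\nu/n$ for all $\mu\in N_\nu$. It is open in $\overline{bB}$. We show that it is dense.

Let $v\in\overline{bB}$. Put
\[t=u_bvz_a^{-1},\qquad w=c_bz_b^{-1}\in\overline{bB}.\]
Then $1_Ru_bw=1_R$, by \eqref{e:Models}. Choose $y\in B$, with propagation in some $L$, such that $\eta'\coloneqq\|1-yz_a\|<\eta$. Apply Proposition~\ref{p:Gen} to $t$, the set $LK$ and $\gamma=\gamma_\nu$. It gives $t'$ as close to $t$ as we wish, together with a constant $C$ and an open set $Y$. By part (1) of that proposition, $\mu(Y)\geq\gamma_\nu/n$ for all $\mu\in N_\nu$. Define
\[v'=v+w(t'-t)z_a\in\overline{bB}.\]
Then $v'$ is as close to $v$ as we wish, and
\[1_Ru_bv'=1_Rtz_a+1_R(t'-t)z_a=1_Rt'z_a.\]
Let $\xi\in\Ker$ and $\zeta=z_a\xi$. By \eqref{e:Models}, $1_Z\zeta=1_Zu_ac_a\xi=0$. Using \eqref{e:Prop} and Proposition~\ref{p:Gen}(2), we get
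\begin{align*}
\|1_{KY}\xi\|&\leq\|1_{KY}y\zeta\|+\eta'\|\xi\|\\
&\leq\|y\|\,\|1_{LKY}\zeta\|+\eta'\|\xi\|\\
&\leq C\|y\|\,\|1_Rt'z_a\xi\|+\eta'\|\xi\|\leq C\|y\|\,\|v'\xi\|+\eta'\|\xi\|.
\end{align*}
So $v'\in\mathcal{O}(\nu,K,\eta)$, which proves density.

Cover $\M$ by finitely many sets $N_{\nu_1},\ldots,N_{\nu_k}$, and put $\kappa=\min_j\gamma_{\nu_j}/n$. By the Baire category theorem, there is $v\in\overline{bB}$ which lies in $\mathcal{O}(\nu_j,K,1/m)$ for all $j$, all finite $K$ and all $m\in\mathbb{N}$. Given $K$ and $\eta$, choose $m>k/\eta$. Let $Y_j$ witness that $v\in\mathcal{O}(\nu_j,K,1/m)$. Then $Y=Y_1\cup\ldots\cup Y_k$ is as required.
\end{proof}

The constant $\kappa$ may be small, but it does not depend on $K$. We use this to show that the sets controlled at widely separated scales together cover almost all of $X$.

\begin{lma}\label{l:Shrink}
Let $v$ and $\kappa$ be as in Proposition~\ref{p:Baire}. Let $E\subseteq X$ be closed with $\ocap(E)<\rho$, and let $\eta>0$. Then $v$ $\eta$-controls an open set $O$ with $\ocap(E\setminus O)\leq(1-\kappa)\rho$.
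\end{lma}

\begin{proof}
By Lemma~\ref{l:Cap}(1), there is a nonempty finite set $F\subseteq G$ with $|E\cap Fy|\leq\rho|F|$ for all $y\in X$. Take $Y$ from Proposition~\ref{p:Baire} for $K=F$, and put $O=FY$. If $y\in Y$, then $Fy$ does not meet $E\setminus O$. So, for every $\mu\in\M$,
\[\mu(E\setminus O)=\int\frac{|(E\setminus O)\cap Fy|}{|F|}\,d\mu(y)\leq\rho\,\mu(X\setminus Y)\leq(1-\kappa)\rho.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Let $v$ and $\kappa$ be as in Proposition~\ref{p:Baire}. Put $\rho_i=2(1-\kappa/2)^i$, and choose $m\geq1$ with $\rho_m<\varepsilon$. Starting from $E_0=X$, apply Lemma~\ref{l:Shrink} repeatedly with $\eta=1/(2m)$. We obtain closed sets $E_{i+1}=E_i\setminus O_i$ with $\ocap(E_i)<\rho_i$. Then $v$ $\frac12$-controls $X\setminus E_m=O_0\cup\ldots\cup O_{m-1}$.

By Lemma~\ref{l:Cap}(2), there is a continuous $p\colon X\to[0,1]$ equal to $1$ on $E_m$, with $\ocap(\supp\,p)<\varepsilon$. Write $\tilde p=p^{\oplus n}\in B$. For some $C\geq1$ and all $\xi\in\Ker$, we have
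\[\|\xi\|\leq\|1_{X\setminus E_m}\xi\|+\|\tilde p\xi\|\leq C\|v\xi\|+\tfrac12\|\xi\|+\|\tilde p\xi\|,\]
and hence $\|\xi\|^2\leq8C^2(\|v\xi\|^2+\|\tilde p\xi\|^2)$. Since $B$ acts faithfully on $\Hil$, it follows that
\[(a-\varepsilon)_+\leq8C^2\,(a-\varepsilon)_+^{1/2}(v^*v+\tilde p^2)(a-\varepsilon)_+^{1/2}.\]
Finally, $v^*v\sim vv^*\in\overline{bBb}$. Therefore $(a-\varepsilon)_+\precsim v^*v\oplus\tilde p\precsim b\oplus p^{\oplus n}$.
\end{proof}

\section{Minimal actions}\label{s:Min}

In this section the action is free and minimal. In particular, $X$ has no isolated points. For an open set $U\subseteq X$, let $h_U\in C(X)_+$ be a function which is positive exactly on $U$.

\begin{Def}[{\cite[Definition~4.1]{Niu1}}]
The action has \emph{Cuntz comparison of open sets} (COS) if there are $\lambda\in(0,1]$ and $m\in\mathbb{N}$ with the following property. Whenever $U,V\subseteq X$ are open and $\mu(U)<\lambda\mu(V)$ for all $\mu\in\M$, we have $h_U\precsim h_V^{\oplus m}$ over $C(X)\rtimes G$.
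\end{Def}

We need only a qualitative consequence of COS.

\begin{Def}\label{d:Small}
The action has \emph{comparison of small sets} if for every nonzero $h\in C(X)_+$ there is $\delta>0$ such that $p\precsim h$ in $C(X)\rtimes G$, for all $p\in C(X)_+$ with $\ocap(\supp\,p)<\delta$.
\end{Def}

\begin{lma}\label{l:COS}
COS implies comparison of small sets.
\end{lma}

\begin{proof}
Let $h\neq0$. Every orbit meets $\{h>0\}$ in infinitely many points. So there is a nonempty open set $V$ with $m$ pairwise disjoint translates inside $\{h>0\}$, and then $h_V^{\oplus m}\precsim h$. Finitely many translates of $V$ cover $X$, so $\delta=\lambda\inf_{\mu\in\M}\mu(V)$ is positive. This $\delta$ works.
\end{proof}

The next lemma sets aside a small part of $b$ to receive the remainder.

\begin{lma}\label{l:Split}
Let $\delta>0$, and let $b\in B_+$ satisfy $d_\nu(b)>0$ for some $\nu\in\M$. Then there are $b'\in B_+$ and a nonzero $h\in C(X)_+$ such that $b'\oplus h\precsim b$, and $d_\mu(b')\geq d_\mu(b)-\delta$ for all $\mu\in\M$.
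\end{lma}

\begin{proof}
Apply Lemma~\ref{l:Model} to $\nu$ and $c=f_\beta(b)$, with $\beta$ so small that we can take $\lambda=0$. The resulting set $R$ contains $V\times\{l\}$, for some $l$ and some nonempty open $V\subseteq X$. By freeness, we may shrink $V$ so that it has more than $1/\delta$ pairwise disjoint translates. Then $\mu(V)<\delta$ for all $\mu\in\M$.

Normalize $h_V$ to have norm $1$, and regard it as an element $k\in B$ supported on $V\times\{l\}$. Then $k=kucz^{-1}$, so $k\precsim c\precsim b$. Write $(k-\frac12)_+=y^*y$ with $q\coloneqq yy^*\in\overline{bBb}$, and put
\[q_1=f_{1/4}(q),\qquad q_2=(q-\tfrac14)_+,\qquad b'=(1-q_1)b(1-q_1).\]
The elements $b'$ and $q_2$ lie in $\overline{bBb}$, and they are orthogonal since $q_1q_2=q_2$. So $b'\oplus q_2\precsim b$. Also $q_2\sim h\coloneqq(h_V-\frac34)_+\neq0$. Finally, $b\leq2(b'+q_1bq_1)$, and therefore
\[d_\mu(b)\leq d_\mu(b')+d_\mu(q)\leq d_\mu(b')+\mu(V).\qedhere\]
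\end{proof}

By Lemma~\ref{l:COS}, the following result implies Theorem~\ref{t:B}.

\begin{Thm}\label{t:Min}
If the action is free and minimal and has comparison of small sets, then
\[\rc(C(X)\rtimes G)\leq\tfrac12\dim(X,G).\]
\end{Thm}

\begin{proof}
Every $\mu\in\M$ defines a tracial state on $C(X)\rtimes G$. So it suffices to show that $a\precsim b$ whenever $a,b\in B_+$ satisfy $d_\mu(a)+\frac12D<d_\mu(b)$ for all $\mu\in\M$.

Let $\varepsilon>0$ and $a'=(a-\varepsilon)_+$. We have $d_\mu(a')\leq\tau_\mu(f_\varepsilon(a))\leq d_\mu(a)$. The function $\mu\mapsto d_\mu(b)-\tau_\mu(f_\varepsilon(a))$ is lower semicontinuous on the compact set $\M$, and it exceeds $\frac12D$. Hence there is $\delta>0$ such that
\[d_\mu(a')+\tfrac12D+\delta<d_\mu(b)\quad\text{for all }\mu\in\M.\]
Take $b'$ and $h$ from Lemma~\ref{l:Split}. Choose pairwise orthogonal nonzero functions $h_1,\ldots,h_n\in C(X)_+$ supported in $\{h>0\}$.

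Theorem~\ref{t:A} applies to $a'$ and $b'$. It gives $p\in C(X)_+$ with $(a'-\varepsilon)_+\precsim b'\oplus p^{\oplus n}$, and with $\ocap(\supp\,p)$ so small that $p\precsim h_i$ for every $i$. Thus
\[(a-2\varepsilon)_+\precsim b'\oplus h_1\oplus\ldots\oplus h_n\precsim b'\oplus h\precsim b.\]
As $\varepsilon$ was arbitrary, $a\precsim b$.
\end{proof}

\section{Applications}\label{s:App}

We begin with two classes of groups for which the hypothesis of Theorem~\ref{t:Min} always holds.

Recall that a closed set $E$ is \emph{dynamically subequivalent} to an open set $U$ if $E$ is covered by finitely many open sets which have pairwise disjoint translates inside $U$. In that case $p\precsim h_U$ for all $p\in C(X)_+$ supported in $E$, by a partition of unity.

\begin{Cor}\label{c:Groups}
Let $G$ be a countably infinite group which is either finitely generated of polynomial growth, or locally finite. Then every free minimal action of $G$ on a compact metrizable space $X$ satisfies
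\[\rc(C(X)\rtimes G)\leq\tfrac12\dim(X,G).\]
\end{Cor}

\begin{proof}
Let $U\subseteq X$ be nonempty and open. By minimality, we can choose $0<\delta<\inf_{\mu\in\M}\mu(U)$. By Theorem~\ref{t:Min}, it suffices to show that every closed set $E$ with $\ocap(E)<\delta$ is dynamically subequivalent to $U$.

For polynomial growth, this follows from \cite[Theorem~A]{Nar1}. That theorem states that for minimal actions of such groups, a closed set $E$ is dynamically subequivalent to an open set $U$ whenever $\mu(E)<\mu(U)$ for all $\mu\in\M$.

Now let $G$ be locally finite. Fix a metric on $X$. For $s>0$, let $E^s$ be the open $s$-neighbourhood of $E$, and let $U^{-s}$ be the set of points at distance more than $s$ from $X\setminus U$. By \cite[Lemma~3.1]{Nar1}, it is enough to find $s>0$ and a finite set $F\subseteq G$ such that
\[|E^s\cap F^{-1}Fx|<|U^{-s}\cap Fx|\quad\text{for all }x\in X.\]
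An increasing exhaustion of $G$ by finite subgroups is a F{\o}lner sequence. Apply Lemma~\ref{l:Cap}(2) and then Lemma~\ref{l:Cap}(1), both to $E$ and to $X\setminus U$. We get $s>0$ and a finite subgroup $F$ with $|E^s\cap Fx|<\delta|F|<|U^{-s}\cap Fx|$ for all $x$. Since $F^{-1}F=F$, we are done.
\end{proof}

For subshifts, the bound can be read off from the alphabet. We include the short proof of the following estimate; compare \cite{Mey}.

\begin{lma}\label{l:Shift}
Let $X$ be a closed shift-invariant subset of $([0,1]^d)^G$. Then $\dim(X,G)\leq d$.
\end{lma}

\begin{proof}
Let $\mathcal{U}$ be a finite open cover of $X$. Choose a finite set $F\subseteq G$ and $\delta>0$ such that every subset of $X$ of diameter at most $\delta$ in each coordinate $(g,i)\in F\times[d]$ lies in a member of $\mathcal{U}$.

For $g\in F$, choose a finite union $\Lambda_g\subseteq(0,1)$ of disjoint, very short, nondegenerate closed intervals, which is $\delta/10$-dense in $[0,1]$. We can do this so that the sets $\Lambda_g$ are pairwise disjoint. Let $\psi_g\colon[0,1]\to\mathbb{R}$ be a continuous nondecreasing function which is integer valued off $\Lambda_g$ and increases by $1$ across each interval of $\Lambda_g$. Define
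\[\psi\colon X\to\mathbb{R}^{F\times[d]},\qquad\psi(x)=(\psi_g(x_{g,i}))_{g,i}.\]

Triangulate the unit cubical complex of $\mathbb{R}^{F\times[d]}$ without adding vertices. Let $\mathcal{V}$ consist of the nonempty preimages under $\psi$ of the open stars of the vertices. Then $\mathcal{V}$ refines $\mathcal{U}$. A point with $k$ non-integer coordinates lies in at most $k+1$ open stars. So, for $\mu\in\M$,
\[\int\ord(\mathcal{V},x)\,d\mu(x)\leq\sum_{i=1}^d\sum_{g\in F}\mu(x_{g,i}\in\Lambda_g)=\sum_{i=1}^d\sum_{g\in F}\mu(x_{e,i}\in\Lambda_g)\leq d.\qedhere\]
\end{proof}

\begin{Cor}\label{c:Shift}
Let $G$ be a countably infinite amenable group, and let $X\subseteq([0,1]^d)^G$ be a free minimal subshift. Assume that the action has COS, or that $G$ is as in Corollary~\ref{c:Groups}. Then
\[\rc(C(X)\rtimes G)\leq\frac d2.\]
\end{Cor}

\begin{proof}
Combine Lemma~\ref{l:Shift} with Theorem~\ref{t:B} and Corollary~\ref{c:Groups}.
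\end{proof}

\begin{Rmk}
The comparison statements pass to globalizable partial actions. Let $\theta$ be the restriction of an action as in Theorem~\ref{t:Min} to a nonempty open set $U\subseteq X$. Then $C_0(U)\rtimes_\theta G$ is a full hereditary subalgebra of $C(X)\rtimes G$ \cite[Theorem~4.18]{Aba}. Hence positive matrices $a,b$ over the partial crossed product satisfy $a\precsim b$ whenever $d_\mu(a)+\frac12\dim(X,G)<d_\mu(b)$ for all $\mu\in\M$. The same passage is used for nuclear dimension in \cite[Section~3]{Gef}.
\end{Rmk}

\end{document}
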